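# Exactly solvable Luttinger liquids in two and higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the gauge-coupled fermion models of Schulz and Shastry from one dimension to any dimension $d$. Two species interact through a longitudinal gauge potential, which for $d=3$ is a Coulomb field. The Fermi surface is a sphere, but there are no quasiparticles. Without linearizing the spectrum or expanding in the coupling, we prove that the Green function has a continuously variable anomalous exponent, and we find its amplitude and its scaling form in space and time. The same exponent governs the momentum distribution, the density of states and the spectral function. A sharp condition on the range of the potential separates these models from Fermi liquids. In two dimensions we also give a lattice model with strictly local interactions and an exactly known anomalous exponent.

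---

In one dimension, interactions replace the quasiparticles of a Fermi liquid by the power laws of a Luttinger liquid [1]. Schulz and Shastry [2] showed that these power laws already arise when two species of fermions are coupled by a gauge potential that a unitary transformation removes. Their construction has been extended to coupled chains and to more general correlated hopping [3], and its spectral functions have been computed [4]. Its two-dimensional generalization by Shastry and Sen [5] gives Landau levels, and so has no Fermi surface. Luttinger-liquid behavior on a curved Fermi surface has been predicted for long-range forces [6,7], on the basis of approximate methods such as multidimensional bosonization. Here we show that the mechanism of Ref. [2] produces it exactly, in every dimension. The Toeplitz determinants of one dimension are no longer available, and our main task is to find the asymptotics of the determinants that replace them.

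We begin with the continuum. Fermions of two species $\sigma=\pm$ move in $d\ge2$ dimensions with the Hamiltonian

$$H=\frac12\sum_{\sigma i}\Pi_{\sigma i}^2,\qquad \Pi_{\sigma i}=p_{\sigma i}+\sum_j(\nabla E)(x_{\sigma i}-x_{-\sigma j}).\tag{1}$$

The function $E$ is real, even and proportional to a coupling $g$. We call it *admissible* if its Fourier transform $\hat E(q)=\int d^dx\,e^{-iq\cdot x}E(x)$ is smooth for $q\ne0$, decreases rapidly with all its derivatives at infinity, and obeys $|\hat E(q)|\le C|q|^{-(d+1)/2}$. Our main example is

$$\hat E(q)=g\,|q|^{-(d+1)/2}\,e^{-a^2q^2},\tag{2}$$

for which $E$ falls off as $r^{-(d-1)/2}$, where $r=|x|$. In three dimensions $E=g\,\mathrm{erf}(r/2a)/4\pi r$, so that *each species sees the Coulomb field of the other as a vector potential*.

We define the infinite system in the way customary for Coulomb forces. We screen $E$ by multiplying $\hat E(q)$ by $1-\chi(\ell q)$, where $\chi$ is a smooth radial cutoff equal to 1 near the origin. We then periodize on a torus of side $L$, and let first $L\to\infty$ and then $\ell\to\infty$.

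With $S=\sum_{ij}E(x_{+i}-x_{-j})$ one has $e^{iS}\Pi_{\sigma i}e^{-iS}=p_{\sigma i}$. Since $S$ is periodic, the boundary conditions are unchanged. The eigenstates of $H$ are therefore $e^{-iS}$ times products of two plane-wave Slater determinants, with the free energies. At chemical potential $k_F^2/2$, and for closed shells, the ground state consists of two Fermi balls. We write $n_k$ for their occupation function, $h_k=(k^2-k_F^2)/2$ for the one-particle energy and $v=k_F$ for the Fermi velocity.

Correlations of the densities and of the covariant currents are those of the free gas. The fermion field, however, becomes $e^{-i\theta(x)}\psi_+(x)$, with $\theta(x)=\sum_jE(x-x_{-j})$. Hence

$$G(x,t)\equiv\langle\psi_+(x,t)\psi_+^\dagger(0,0)\rangle=G_0(x,t)\,D(x,t),\tag{3}$$

where $G_0$ is the free Green function and

$$D(x,t)=\langle e^{-i\theta(x,t)}e^{i\theta(0,0)}\rangle_0=\int d\nu(q,\omega)\,e^{iq\cdot x-i\omega t}.\tag{4}$$

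Here $\nu$ is the joint distribution of momentum and excitation energy in a Fermi sea that has been multiplied by $e^{i\theta(0)}$. Complex conjugation followed by inversion shows that $\nu$ is unchanged under $E\to-E$, so the hole Green function contains the same factor $D$. Since $\omega\ge0$, we can allow complex times with $\mathrm{Im}\,t\le0$ throughout.

To calculate $D$ we introduce the one-particle operators

$$P=n_p,\qquad Q=1-P,\qquad u=e^{iE},\qquad w=e^{ip\cdot x-ih_pt}.$$

Both $wQ$ and $w^{-1}P$ have norm at most one. Equation (4) is an overlap of Slater determinants, and gives $D=\det(Pu^\dagger wuw^{-1}P)$, the determinant being taken on the range of $P$. At fixed $\ell$ the function $u-1$ is smooth and decreases rapidly. The matrix elements of $u^\dagger wuw^{-1}-1$ within the Fermi ball are then $L^{-d}$ times a kernel that converges uniformly to a continuous one. As $L\to\infty$ the determinant therefore tends to the corresponding Fredholm determinant.

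Suppose that $T=PuP$ is invertible on the range of $P$, and put

$$X=QuP\,T^{-1},\qquad X_w=wXw^{-1}.$$

Then $uP=(P+X)T$, which is Thouless' representation of the dressed Fermi sea [8]. It gives $D=|\det T|^2\det(1+X^\dagger X_w)$. Since $D(0,0)=1$,

$$D(x,t)=\frac{\det(1+X^\dagger X_w)}{\det(1+X^\dagger X)}.\tag{5}$$

For the potential (2) both determinants diverge as $\ell\to\infty$. We now show that the divergence comes entirely from the term of $X$ that is linear in $E$.

We use the Schatten norms $\|M\|_s=(\mathrm{tr}|M|^s)^{1/s}$, and denote by $\mathcal S_s$ the operators for which this norm is finite. Besides Hölder's inequality we need the Kato–Seiler–Simon bound [9],

$$\|f_1(p)f_2(x)\|_s\le(2\pi)^{-d/s}\|f_1\|_{L^s}\|f_2\|_{L^s},\qquad s\ge2.\tag{6}$$

The central estimate concerns the commutator $K=[E,P]$. *For any admissible $E$, without screening, $K$ belongs to $\mathcal S_3$, while $KE$ and $EK$ belong to $\mathcal S_{3/2}$.*

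To prove this, let $E_j$ be the part of $E$ with $2^{-j-1}<|q|\le2^{-j}$. The operator $K_j=[E_j,P]$ has the momentum-space kernel $(2\pi)^{-d}\hat E_j(k-k')(n_{k'}-n_k)$. The set of $k$ with $n_{k+q}\ne n_k$ has volume at most $C|q|$. For $j\ge0$ this gives

$$\|K_j\|_2^2\le C\int d^dq\,|q|\,|\hat E_j|^2\le C,\qquad \|K_j\|\le2\sup|E_j|\le C\,2^{-j(d-1)/2},$$

where $\|\cdot\|$ is the operator norm. Consequently

$$\|K_j\|_3\le\|K_j\|_2^{2/3}\|K_j\|^{1/3}\le C\,2^{-j(d-1)/6}.\tag{7}$$

The kernel of $K_j$ vanishes unless both momenta lie within $2^{-j}$ of the Fermi surface. Let $P_j$ project on this shell, whose volume is at most $C2^{-j}$, so that $K_j=K_jP_j$. For $d\ge2$ we have $\hat E\in L^{6/5}$, and hence $E\in L^6$ by the Hausdorff–Young inequality. Equation (6) now yields

$$\|K_jE\|_{3/2}\le\|K_j\|_2\,\|P_jE\|_6\le C\,2^{-j/6}\,\|E\|_{L^6}.\tag{8}$$

For $j<0$ the shell volume is at most $C2^{|j|d}$, while $\|K_j\|_2$ decreases faster than any power of $2^{-|j|}$. The sums over $j$ therefore converge. Since $EK=-(KE)^\dagger$, the estimate is proved.

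The same bounds control the removal of the screening. The difference between the screened and unscreened potentials involves only $2^j\gtrsim\ell$, and it tends to zero both uniformly and in $L^6$. Thus $K$ converges in $\mathcal S_3$, and $KE$ and $EK$ converge in $\mathcal S_{3/2}$.

We pass from $E$ to $u$ by Duhamel's formula,

$$[u,P]=i\int_0^1ds\;e^{isE}Ke^{i(1-s)E}.\tag{9}$$

This first settles the invertibility of $T$. For every complex $g$, Eq. (9) shows that $T(g)T(-g)=P-PuQu^{-1}P$ differs from the identity by a compact operator. By the analytic Fredholm theorem [10], $T$ is then invertible except on a discrete set of couplings. We call all other couplings *regular*. Every coupling with $\sup|E|<\pi/2$ is regular, because then $\mathrm{Re}\,T\ge\cos(\sup|E|)>0$. At a regular coupling the screened $T$ is invertible for large $\ell$, and its inverse converges in norm.

Next we use $QuP=Q[u,P]$ and $T^{-1}=P+P(1-u)PT^{-1}$ to write

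$$X=X_0+Y,\qquad X_0=iQKP=iQEP,$$

$$Y=Q\big([u,P]-iK\big)P+Q[u,P](1-u)PT^{-1}.\tag{10}$$

Each function $e^{isE}-1$ is $E$ times a bounded function. By Eq. (9), every term of $Y$ therefore contains a factor $KE$ or $EK$. Hence $X_0\in\mathcal S_3$ and $Y\in\mathcal S_{3/2}$, and both converge in these norms as $\ell\to\infty$. It follows that $X^\dagger X_w\in\mathcal S_{3/2}\subset\mathcal S_2$, and that

$$R(w)=X^\dagger X_w-X_0^\dagger(X_0)_w=X_0^\dagger Y_w+Y^\dagger X_w$$

is of trace class.

The regularized determinant $\det_2(1+M)=\det(1+M)e^{-\mathrm{tr}M}$ extends continuously to $\mathcal S_2$ [9]. In terms of it, Eq. (5) reads

$$D(x,t)=\frac{\det_2(1+X^\dagger X_w)}{\det_2(1+X^\dagger X)}\;e^{\mathrm{tr}R(w)-\mathrm{tr}R(1)}\;e^{-F(x,t)},\tag{11}$$

where $F=\mathrm{tr}\,X_0^\dagger[X_0-(X_0)_w]$ is the explicit integral

$$F(x,t)=\int\frac{d^dq\,d^dk}{(2\pi)^{2d}}\,|\hat E(q)|^2\,n_k(1-n_{k+q})\left[1-e^{iq\cdot x-i(h_{k+q}-h_k)t}\right].\tag{12}$$

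The bracket is $O(|q|)$, and so is the volume of the $k$ integration. Thus $F$ also converges as $\ell\to\infty$, and Eq. (11) is an exact formula for the unscreened model at all $x$ and $t$. It is continuous in $x$ and $t$, so by Lévy's continuity theorem [11] the representation (4) survives the limits, with a probability measure $\nu$.

Now let $|x|+|t|\to\infty$. Then $wQ$ tends weakly to zero. Indeed, its matrix elements between smooth wave packets outside the Fermi ball decay exponentially if $\mathrm{Im}\,t\to-\infty$, and otherwise by the spreading of a free wave packet. Approximating $X_0$ and $Y$ in their respective norms by operators of finite rank, we conclude that $\|X^\dagger X_w\|_{3/2}\to0$ and $\|R(w)\|_1\to0$. This gives our basic result. *For every admissible potential and every regular coupling, as $|x|+|t|\to\infty$,*

$$G(x,t)=[\,b+o(1)\,]\,e^{-F(x,t)}\,G_0(x,t),\qquad b=\frac{e^{-\mathrm{tr}R(1)}}{\det_2(1+X^\dagger X)}>0.\tag{13}$$

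Since $F$ is proportional to $g^2$, all higher orders in the coupling affect only the constant $b$.

Equation (13) decides at once whether quasiparticles exist. If

$$\int d^dq\,|q|\,|\hat E(q)|^2<\infty,\tag{14}$$

then $X_0\in\mathcal S_2$, and $D$ tends to $Z=1/\det(1+X^\dagger X)>0$. The measure $\nu$ has an atom of weight $Z$ at the origin, which is a sharp quasiparticle peak. If the integral diverges, the Riemann–Lebesgue lemma gives $F(x,0)\to\infty$, and $Z=0$. Thus *among admissible potentials at regular coupling, quasiparticles survive if and only if condition (14) holds*. The potential (2) lies exactly on the borderline.

It remains to evaluate $F$ for this potential. Let $\Omega_d$ be the volume of the unit ball. We introduce two independent direction cosines, $\xi\in[-1,1]$ and $\zeta\in[0,1]$, with probability densities proportional to

$$(1-\xi^2)^{(d-3)/2}\qquad\text{and}\qquad\zeta(1-\zeta^2)^{(d-3)/2},$$

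and denote their average by $\langle\!\langle\cdots\rangle\!\rangle$.

With $y=k\cdot q/|q|+|q|/2$, the particle–hole energy is $|q|y$. At fixed $y>0$ the allowed region of $k$ has cross section $\Omega_{d-1}k_F^{d-1}[M(y-|q|/2)-M(y+|q|/2)]$, where $M(y)=(1-y^2/k_F^2)_+^{(d-1)/2}$. Therefore

$$F=\alpha\int_0^\infty\frac{dq}{q}\,e^{-2a^2q^2}\left[f(q,0)-\langle\!\langle e^{iqr\xi}\rangle\!\rangle f(q,qt)\right],\tag{15}$$

$$f(q,\tau)=-\int_0^\infty dy\,e^{-iy\tau}\;\frac1q\int_{-q/2}^{q/2}ds\,M'(y+s).$$

The prefactor is $\alpha=d\,\Omega_d\Omega_{d-1}k_F^{d-1}g^2/(2\pi)^{2d}$, that is,

$$\alpha=\frac{2\,k_F^{d-1}\,g^2}{(d-1)!\,(2\pi)^{d+1}}.\tag{16}$$

For $y>0$, $-M'(y)$ is the probability density of $v\zeta$. Hence $f(q,\tau)\to\langle\!\langle e^{-iv\zeta\tau}\rangle\!\rangle$ as $q\to0$, and $f(q,0)=1+O(q^2)$.

We also have $|f(q,\tau)|\le C(1+|\tau|)^{-1/2}$, uniformly in $q$. To see this, note that $M'$ is piecewise monotone, with at worst inverse square-root singularities. One removes intervals of width $1/|\tau|$ around these and integrates by parts on the rest. In the same way $|\langle\!\langle e^{iz\xi}\rangle\!\rangle|\le C(1+|z|)^{-1/2}$.

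Put $(r,t)=\lambda(r',t')$ with $r'+|t'|=1$, and $q=z/\lambda$. The part of the first term of Eq. (15) with $z>1$ equals $\alpha[\ln\lambda+c+o(1)]$, which defines a real constant $c$. The remaining integrand in $z$ is bounded by $C$ for $z<1$ and by $Cz^{-3/2}$ for $z>1$. By dominated convergence its integral tends, uniformly in $(r',t')$, to $\alpha$ times

$$\int_0^\infty\frac{dz}{z}\left[\Theta(1-z)-\langle\!\langle e^{-iz(v\zeta t'-\xi r')}\rangle\!\rangle\right]=\gamma+\langle\!\langle\ln[i(v\zeta t'-\xi r')]\rangle\!\rangle .$$

Here $\gamma$ is Euler's constant and the logarithm has its principal value. Combining this with Eq. (13), we find that *for the potential (2), in every dimension $d\ge2$ and at every regular coupling,*

$$\frac{G(x,t)}{G_0(x,t)}\simeq D_\infty(x,t)\equiv B\exp\Big(-\alpha\,\langle\!\langle\ln[i(v\zeta t-\xi r)]\rangle\!\rangle\Big),\qquad B=b\,e^{-\alpha(c+\gamma)}.\tag{17}$$

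The sign $\simeq$ means that the ratio tends to one, here as $r+|t|\to\infty$ in any direction. The function $D_\infty$ is homogeneous of degree $-\alpha$, so $\alpha$ is the anomalous exponent. In particular

$$D(x,0)\simeq B_s\,r^{-\alpha},\qquad D(0,-i\tau)\simeq B_t\,(v\tau)^{-\alpha},$$

with $B_s=Be^{-\alpha\langle\!\langle\ln|\xi|\rangle\!\rangle}$ and $B_t=Be^{-\alpha\langle\!\langle\ln\zeta\rangle\!\rangle}$.

The exponent is $k_Fg^2/4\pi^3$ in two dimensions and $k_F^2g^2/16\pi^4$ in three. It does not depend on the core radius $a$, whereas $\sup|E|\propto|g|a^{-(d-1)/2}$. Every $\alpha>0$ is therefore attained at a regular coupling, with an arbitrarily small gauge potential per pair.

We now derive the consequences for observable spectra, taking $g\ne0$. The momentum distribution is the Fourier transform of the equal-time hole function,

$$n(k)=k_F^{d/2}\,k^{1-d/2}\int_0^\infty dr\,J_{d/2}(k_Fr)\,J_{d/2-1}(kr)\,D(r,0).$$

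The integral converges absolutely, so *$n(k)$ is continuous at $k_F$ for every $\alpha>0$*.

For $0<\alpha<1$ we can also find the singularity. With $k=k_F+\kappa$, the product of Bessel functions at large $r$ is

$$\frac{-\sin\kappa r+\sin[(k+k_F)r-(d-1)\pi/2]}{\pi r\sqrt{kk_F}}+O(r^{-2}).$$

The remainder has a $k$ derivative of order $1/r$. Together with the region $r<1$, it changes $n$ by only $O(\kappa)$. In the second sine, the part $B_sr^{-\alpha}$ of $D$ gives a smooth function of $k$. The rest of $D$ gives an increment bounded by $\int_1^\infty dr\,\min(2,|\kappa|r)\,o(r^{-1-\alpha})=o(|\kappa|^\alpha)$. The first sine then yields

$$n(k_F+\kappa)-n(k_F)\simeq-\frac{B_s\,\mathrm{sgn}(\kappa)\,|\kappa|^\alpha}{2\,\Gamma(1+\alpha)\cos(\pi\alpha/2)}.\tag{18}$$

By Eq. (3), the tunneling density of states $N(\omega)$ for $\omega>0$ is the convolution of the free one with the energy distribution of $\nu$. The Laplace transform of this distribution is $D(0,-i\tau)$. Karamata's Tauberian theorem [11] therefore gives, for every $\alpha>0$ and $\omega\to0$,

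$$N(\omega)\simeq\frac{N_0\,B_t}{\Gamma(1+\alpha)}\left(\frac{\omega}{v}\right)^{\alpha},\tag{19}$$

where $N_0$ is the free density of states at the Fermi level.

The spectral weight for adding a particle of momentum $k$ with energy at most $\omega$ is

$$W(k,\omega)=\nu\{(q,\omega'):\ 0<h_{k-q}\le\omega-\omega'\}.$$

The measure $\nu$ is rotation invariant in $q$. It has no weight at $q=0$, because $D(x,0)\to0$. For $k\neq0$ and fixed $|q|>0$ and $\omega'$, the equation $h_{k-q}=\omega-\omega'$ holds only for a null set of directions of $q$. Hence $W$ is continuous in $\omega$, and *the spectral function has no quasiparticle peak at any $k\ne0$*.

To obtain its scaling form, let $\nu_\lambda$ be $\lambda^\alpha$ times the image of $\nu$ under dilation by $\lambda$. The Fourier transform of $e^{-\omega'}\nu_\lambda$ is $\lambda^\alpha D(\lambda x,\lambda(t-i))$, which tends to the continuous function $D_\infty(x,t-i)$. By Lévy's theorem these measures converge weakly to a limit $e^{-\omega'}\nu_\infty$. The measure $\nu_\infty$ has the transform (17), and is homogeneous of degree $\alpha$, rotation invariant and without weight at $q=0$.

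Let $q_\parallel$ be the component of $q$ along $k$. For $|k|=k_F+\kappa/\lambda$ we have $\lambda h_{k-q/\lambda}\to v(\kappa-q_\parallel)$, locally uniformly in $q$. The boundary of the limiting set has $\nu_\infty$ measure zero, by the argument just used for $W$. Therefore

$$\lim_{\lambda\to\infty}\lambda^\alpha\,W\!\left(k_F+\frac\kappa\lambda,\frac\omega\lambda\right)=\nu_\infty\{0<v(\kappa-q_\parallel)\le\omega-\omega'\}.\tag{20}$$

On the Fermi surface the right-hand side is a positive constant times $\omega^\alpha$. This is the integrated form of the Luttinger-liquid law $\omega^{\alpha-1}$.

We can now compare with earlier work. Formally setting $d=1$, $\zeta=1$ and $\xi=\pm1$ in Eqs. (16) and (17) gives the factor $(r^2-v^2t^2)^{-\alpha/2}$ with $\alpha=g^2/2\pi^2$. This is the exponent of Schulz and Shastry, with $g$ in the role of their phase shift $\delta$. Their $E$ is a step, which has $|\hat E|\simeq|\delta/q|$ and is thus the one-dimensional analogue of Eq. (2). A step does not decay, and the bound (7) is not summable for $d=1$. Correspondingly, their exponent is periodic in $\delta$, whereas ours grows as $g^2$ without limit.

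The form $G_0e^{-F}$ is familiar from multidimensional bosonization, where it rests on a Gaussian approximation. In the present model Eq. (13) proves it up to a constant and identifies that constant. Bares and Wen [6] first proposed that a borderline long-range force gives an anomalous exponent for $d>1$. For their density–density interaction in $1<d<2$, Bartosch and Kopietz [7] found different exponents in $n(k)$ and $N(\omega)$, and expected this to be general above one dimension. Equations (18) and (19) show that it is not.

Other solvable non-Fermi liquids above one dimension use flat Fermi surfaces [12] or forces of infinite range [13]. Solvable models in which the electron is a free fermion times a local operator appear in Ref. [14]. On the mathematical side, a central limit theorem for smooth density fluctuations of the free gas in $d\ge2$ is known [15], and our use of trace ideals follows the operator approach to Szegő's theorem [16].

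The criterion (14) shows that a long-range potential cannot be avoided in the model (1). In two dimensions it can be avoided by changing the second species. In Ref. [2] the phase $\theta$ essentially counts the particles on one side of $x$. It is a height function, with a local gradient and logarithmic fluctuations. Close-packed dimers provide such a function in the plane.

Let the Hilbert space of the second species be spanned by the dimer coverings of a large square of odd side, with one corner site removed. The height $\phi_x$ lives on the plaquettes and is fixed at the boundary. Across a bond with dimer number $m$ it changes by $\pm(m-\tfrac14)$, the sign depending on which sublattice lies to the left. Rotating two parallel dimers on the plaquette $x$ changes $\phi_x$ by one and leaves all other heights unchanged. Let $U_x$ perform the rotation that raises $\phi_x$, and give zero when this is impossible. We place fermions $c_x$ on the plaquettes, with $n_x=c_x^\dagger c_x$, and take

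$$\begin{aligned}H=&-\sum_{\langle xy\rangle}\left(e^{i\delta(\phi_y-\phi_x)}c_x^\dagger c_y+\mathrm{h.c.}\right)-\mu\sum_xn_x\\&+J\sum_x\left(U_x^\dagger U_x+U_xU_x^\dagger-e^{-i\delta n_x}U_x-e^{i\delta n_x}U_x^\dagger\right),\end{aligned}\tag{21}$$

with $J>0$ and $|\mu|<4$. The hopping phase depends only on the bond being crossed, so *all interactions are strictly local*.

For $S=\delta\sum_xn_x\phi_x$ we have

$$e^{iS}c_xe^{-iS}=e^{-i\delta\phi_x}c_x,\qquad e^{iS}U_xe^{-iS}=e^{i\delta n_x}U_x,$$

and all phases in Eq. (21) cancel. What remains is the sum of free fermions and the Rokhsar–Kivelson Hamiltonian [17]. The latter is the Laplacian of the graph of coverings linked by rotations. This graph is connected [18], so its unique ground state is the equal superposition of all coverings. Hence, exactly,

$$\langle c_x^\dagger c_y\rangle=\langle c_x^\dagger c_y\rangle_0\,\big\langle e^{i\delta(\phi_x-\phi_y)}\big\rangle_{\rm dimer},$$

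where the last average is over uniformly weighted coverings. At the center of a growing square it converges to the average in the uniform dimer measure of the plane [19].

For that measure we use a theorem of Dubédat [20], which extends work of Pinson. It states that for $0<|s|<1/2$ the modulus of $\langle e^{2\pi is(\phi_x-\phi_y)}\rangle$ is asymptotic to a positive constant times $|x-y|^{-2s^2}$. Consequently, *for $0<|\delta|<\pi$ and at any filling,*

$$|\langle c_x^\dagger c_y\rangle|=[\,c(\delta)+o(1)\,]\;|\langle c_x^\dagger c_y\rangle_0|\;|x-y|^{-\alpha},\qquad\alpha=\frac{\delta^2}{2\pi^2},\tag{22}$$

with $c(\delta)>0$. The exponent of Ref. [2] thus reappears on a two-dimensional Fermi surface.

The Fermi step disappears here as well. The free occupation function belongs to the Sobolev space $H^s$ for all $s<1/2$. By Eq. (22), the interacting $n(k)$, averaged over the two sublattices, belongs to $H^s$ for all $s<1/2+\alpha$. For $s>1/2$ such a function has equal traces on the two sides of a smooth arc, so it cannot jump across one.

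For this model we have determined only the ground state, since the dimer spectrum is not known exactly. A different solvable model of fermions and dimers, with a flat band, is given in Ref. [21]. A continuously varying exponent in two dimensions has also been found by renormalization-group methods for fermions coupled to a Bose metal [22].

The continuum calculation extends in two further directions. First, a pair of equal-species fermions at fixed separation $y$ is dressed by the admissible potential $2\cos(q\cdot y/2)\hat E(q)$. The function $F$ for this potential is four times that of Eq. (12), plus a term with a finite limit. At its regular couplings, the pair correlation function therefore has the anomalous exponent $4\alpha$, as in one dimension.

Second, at equal times the proof of Eq. (13) used only that the Fermi sea is bounded and has a smooth boundary. The dispersion may thus be changed, and may differ between the species. The volume of the $k$ integration in Eq. (12) is then $\int dS\,(\hat n\cdot q)_++O(q^2)$, where $\hat n$ is the normal to the Fermi surface. This gives $F(x,0)=\alpha\ln r+O(1)$ with

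$$\alpha=\frac{\Omega_{d-1}\,g^2}{(2\pi)^{2d}}\,\mathcal A_F.\tag{23}$$

The exponent of each species is set by the area $\mathcal A_F$ of the Fermi surface of the other, whatever its shape.

In conclusion, the gauge mechanism of Schulz and Shastry gives Luttinger liquids in every dimension. In the continuum we have obtained all eigenstates and an exact formula for the Green function, and from it the anomalous exponent, the amplitude and the scaling form of the spectral function. A single exponent controls all one-particle properties, although the thermodynamics and the density response remain those of a free gas. These models need a long-range potential, whose weakest sufficient decay we have identified. In two dimensions, dimers give the same equal-time anomalous decay with local interactions only. The mixed-species pair correlations and the stability of these states against other interactions remain to be determined.

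---

[1] J. M. Luttinger, J. Math. Phys. **4**, 1154 (1963); D. C. Mattis and E. H. Lieb, J. Math. Phys. **6**, 304 (1965); F. D. M. Haldane, J. Phys. C **14**, 2585 (1981).

[2] H. J. Schulz and B. S. Shastry, Phys. Rev. Lett. **80**, 1924 (1998), cond-mat/9707135.

[3] R. K. Ghosh and S. Rao, cond-mat/9805348; A. Osterloh, L. Amico, and U. Eckern, cond-mat/0003099.

[4] K. Penc and B. S. Shastry, cond-mat/0109339.

[5] B. S. Shastry and D. Sen, cond-mat/9901192.

[6] P.-A. Bares and X.-G. Wen, Phys. Rev. B **48**, 8636 (1993).

[7] L. Bartosch and P. Kopietz, cond-mat/9805005.

[8] D. J. Thouless, Nucl. Phys. **21**, 225 (1960).

[9] B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, Providence, 2005), Chaps. 2, 4 and 9.

[10] M. Reed and B. Simon, *Methods of Modern Mathematical Physics I* (Academic, New York, 1980), Theorem VI.14.

[11] W. Feller, *An Introduction to Probability Theory and Its Applications*, Vol. II (Wiley, New York, 1971), Chaps. XIII and XV.

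[12] D. C. Mattis, Phys. Rev. B **36**, 745 (1987); J. de Woul and E. Langmann, Commun. Math. Phys. **314**, 1 (2012).

[13] Y. Hatsugai and M. Kohmoto, J. Phys. Soc. Jpn. **61**, 2056 (1992).

[14] R. Nandkishore, M. A. Metlitski, and T. Senthil, Phys. Rev. B **86**, 045128 (2012); A. Gleis and G. Kotliar, arXiv:2603.15560.

[15] A. Deleporte and G. Lambert, arXiv:2109.02121.

[16] H. Widom, Adv. Math. **21**, 1 (1976).

[17] D. S. Rokhsar and S. A. Kivelson, Phys. Rev. Lett. **61**, 2376 (1988).

[18] W. P. Thurston, Amer. Math. Monthly **97**, 757 (1990).

[19] R. Burton and R. Pemantle, Ann. Probab. **21**, 1329 (1993); R. Kenyon, Ann. Probab. **28**, 759 (2000).

[20] J. Dubédat, J. Amer. Math. Soc. **28**, 1063 (2015), arXiv:1110.2808, Sec. 7; H. Pinson, Commun. Math. Phys. **245**, 355 (2004).

[21] J. Feldmeier, S. Huber, and M. Punk, arXiv:1712.01854.

[22] S. Han and Y. B. Kim, arXiv:2102.05052.
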